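\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=2cm,bottom=2.8cm,left=3cm,right=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{conjecture}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Diam}{Diam}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\MinA}{MinA}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\stsys}{stsys}
\DeclareMathOperator{\Cut}{Cut}

\title[Tori with Almost Non-negative Scalar Curvature]{Tori with Almost Non-negative Scalar Curvature and Ricci Curvature Bounded in $L^p$, $p>1$}
\author{Claude}
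\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For sequences of metrics on a $3$-torus with $R_j\ge-\frac1j$, uniform volume and isoperimetric bounds, and Ricci curvature bounded in $L^p$ for some $p>1$, we show that a subsequence converges to a flat torus in the Gromov-Hausdorff (GH) and Sormani-Wenger Intrinsic Flat (SWIF) senses. This passes the scale invariant exponent $3/2$, and it is false for $p=1$. At $p=1$, shortening a closed geodesic costs at least $2\pi$ of total curvature per unit of length, and this constant is sharp. The main tool is a Bishop type inequality for $3$-manifolds which involves only an $L^1$ norm of the curvature.
\end{abstract}
\maketitle

\section*{Introduction}

By the Scalar Torus Rigidity Theorem of Schoen-Yau \cite{SY} and Gromov-Lawson \cite{GL}, the only metrics of non-negative scalar curvature on a torus are the flat ones. Gromov asked whether this theorem is stable \cite{Gro}, and Sormani made the question precise in dimension three \cite{Sor}. Write $\MinA(M)$ for the least area of a closed minimal surface in $M$.

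\begin{conjecture}\label{conj}
If $M_j=(\mathbb T^3,g_j)$ satisfies
\begin{equation}\label{hypS}
R_j\ge-\tfrac1j,\qquad \Vol(M_j)\le V_0,\qquad \Diam(M_j)\le D_0,\qquad \MinA(M_j)\ge A_0>0,
\end{equation}
then a subsequence converges to a flat torus in the SWIF sense.
\end{conjecture}

Allen, Hernandez-Vazquez, Parise, Payne and Wang proved this for two families of warped products \cite{AHPPW}. In general it is false. Following higher dimensional examples of Lee, Naber and Neumayer \cite{LNN}, Kazaras and Xu \cite{KX} constructed \emph{drawstrings}, which shorten a closed geodesic by changing the metric in a thin tube around it. They raised the problem of how the conjecture should be modified.

One response is to discard the drawstrings. In this way Bryden and Chen \cite{BC} obtained convergence after the removal of small sets, in the sense of Dong and Song \cite{DS}. To control the actual distances of $M_j$ one needs a hypothesis which prevents drawstrings. A lower Ricci bound does so \cite{HKMPR,BX}. Allen, Bryden and Kazaras \cite{ABK} replaced $\MinA$ by the isoperimetric constant
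\[
I(M)=\inf_{E\subset M}\frac{\Area(\partial E)}{\min\{\Vol(E),\Vol(M\setminus E)\}^{2/3}},
\]
and proved H\"older convergence of the metrics when $\Ric$ is bounded in $L^3$. These results lie in the range $p>3/2$ of the volume comparison of Petersen and Wei \cite{PW}. Below that range an $L^p$ bound gives no uniform control of small balls, because shrinking a region by a factor $\lambda$ multiplies $\int|\Ric|^p$ by $\lambda^{3-2p}$.

In this paper we show that the threshold for convergence of distances is nevertheless $p=1$. Only part of the curvature matters. If $\lambda_1\le\lambda_2\le\lambda_3$ are the eigenvalues of $\Ric$, put
\[
\kappa=\max\{0,-\lambda_1-\lambda_2\}\le 2|\Ric|.
\]

The main result for tori with an isoperimetric bound:

\begin{thm}\label{main}
Let $p>1$, and suppose that $M_j=(\mathbb T^3,g_j)$ satisfies
\begin{equation}\label{hypI}
R_j\ge-\tfrac1j,\qquad V_0^{-1}\le\Vol(M_j)\le V_0,\qquad I(M_j)\ge I_0>0,\qquad \int_{M_j}\kappa_j^p\le\Lambda .
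\end{equation}
Then a subsequence converges to a flat torus in the GH and SWIF senses, and the volumes converge to its volume.
\end{thm}

To prove it, we first use Stern's inequality to show that $M_j$ is close to a flat torus $X$ outside a small set. If a short curve joins two points, perhaps through that set, we show that a neighborhood of the curve has small capacity. In the limit the neighborhood contains two flat balls, so their centers must be close in $X$.

The exponent cannot be improved, and the failure at $p=1$ can be measured exactly.

\begin{thm}\label{sharp}
Suppose that \eqref{hypI} holds with $p=1$. Then there are a flat torus $X$ and a pseudo-distance $d_\infty\le d_X$ such that a subsequence converges in the GH sense to the metric space of $(X,d_\infty)$. The lengths of any simple closed geodesic $\sigma$ of $X$ for $d_X$ and $d_\infty$ satisfy
\begin{equation}\label{price}
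L_X(\sigma)-L_\infty(\sigma)\le\frac1{2\pi}\limsup_{j\to\infty}\int_{M_j}\kappa_j .
\end{equation}
For each $b\in(0,1)$ there is such a sequence with $L_\infty(\sigma)=bL_X(\sigma)$ and equality in \eqref{price}. It also satisfies \eqref{hypS}, its Ricci curvature is bounded in $L^1$, and no subsequence converges to a flat torus in the GH or SWIF sense.
\end{thm}

The $\MinA$ condition allows long thin wells, which the isoperimetric bound forbids. Let $\stsys(M)$ be the least stable norm of a nonzero class in $H_1(M;\Z)$.

The main result for tori with a $\MinA$ bound:

\begin{thm}\label{minA}
Suppose that $M_j=(\mathbb T^3,g_j)$ satisfies \eqref{hypS}, that $\stsys(M_j)\ge s_0>0$, and that $\int_{M_j}\kappa_j\to0$. Then a subsequence converges to a flat torus in the SWIF sense.
\end{thm}

A stable systole bound is also assumed in \cite{BC}. We do not know whether it is needed here, or whether an $L^p$ bound on $\kappa_j$ would suffice. The examples of Theorem \ref{sharp} have stable systole bounded below, so a small bound on $\int\kappa_j$ does not suffice.

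All three theorems rest on one level set estimate. Its geometric form is the following.

\begin{thm}\label{bishop}
Let $M$ be a closed connected oriented Riemannian $3$-manifold in which every embedded sphere separates. Let $N\subset M$ be a compact connected smooth domain, with distance function $d_N$ and outward mean curvature $H$. For almost every $T>0$, each component $K$ of $\{d_N>T\}$ satisfies
\begin{equation}\label{steiner}
\Area(\partial K)\le\Area(\partial N)+T\int_{\partial N}H_++4\pi T^2+T\int_M\kappa .
\end{equation}
\end{thm}

When $N$ shrinks to a point the bound becomes $4\pi T^2+T\int\kappa$. No injectivity radius bound is assumed.

The use of the Gauss-Bonnet theorem on level sets follows Stern \cite{St}; see also \cite{MW,AMO}. The way $\lambda_1+\lambda_2$ enters such formulas is known from work on bands \cite{HKKZ} and on geodesic spheres under pointwise curvature bounds \cite{Gim,HP}. Our new ingredient is a potential whose gradient is at most one in the limit. Its curvature term is therefore controlled by $\int\kappa$, and yet its gradient has enough compactness to be paired with weakly convergent curvature.

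The paper is arranged as follows. Section \ref{sec:back} collects known facts. Section \ref{sec:pot} constructs the potential and proves Theorem \ref{bishop}. Section \ref{sec:weak} studies distances along weakly convergent sequences. Theorems \ref{main} and \ref{sharp} are proved in Section \ref{sec:iso}, and Theorem \ref{minA} in Section \ref{sec:minA}.

\section{Background}\label{sec:back}

We pass to subsequences without relabelling. Constants $c,C>0$ do not depend on $j$. The tensor $P=Rg-\Ric$ has least eigenvalue $\lambda_1+\lambda_2$ and trace $2R$, so
\begin{equation}\label{P}
P\ge-\kappa g,\qquad |P|\le C(\kappa+|R|).
\end{equation}

Stern \cite{St} proved that a nonconstant harmonic map $u$ from a closed oriented $3$-manifold to $\R/\Z$ satisfies
\[
\int\Big(\frac{|\nabla^2u|^2}{|du|}+R|du|\Big)\le4\pi\int_0^1\chi(u^{-1}(t))\,dt.
\]
The closed form $*du$ has nonzero integral over each component of a regular level. Hence on $\mathbb T^3$ no component is a sphere. If $R\ge-\frac1j$, it follows that
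\begin{equation}\label{stern}
\int\Big(\frac{|\nabla\alpha|^2}{|\alpha|}+R_+|\alpha|\Big)\le\frac1j\int|\alpha|
\end{equation}
for integral harmonic $1$-forms $\alpha$. Scaling and Fatou's lemma extend this to all harmonic $1$-forms.

The volume and isoperimetric bounds in \eqref{hypI} have three standard consequences: a Sobolev inequality $\|f-\bar f\|_6\le C\|\nabla f\|_2$, a bound $\Vol B(x,s)\ge cs^3$ for $s\le1$, and a diameter bound.

In a flat $3$-torus $X$, sets of volume at most some $v_X>0$ satisfy the sharp Euclidean isoperimetric inequality \cite{MJ}. Note that $v_X$ scales as a volume. The union of two Euclidean balls of radius $t$ with centers at distance $D$ has the volume of a ball of radius $\varrho(t,D)$, where
\begin{equation}\label{rho}
\varrho^3=t^3+\tfrac34Dt^2-\tfrac1{16}D^3\quad(D\le2t),\qquad \varrho^3=2t^3\quad(D\ge2t).
\end{equation}
Schwarz symmetrization therefore gives the following.

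\begin{lemma}\label{balls}
Let $4t$ be less than the injectivity radius of $X$. Suppose $\psi\in W^{1,2}(X)$ vanishes outside a set of volume $v_X$, and equals $1$ on two balls of radius $t$ whose centers are at least $D$ apart. Then $\int|\nabla\psi|^2\ge4\pi\varrho(t,D)$.
\end{lemma}

The SWIF distance \cite{SW} is the infimum of the flat distances between two integral currents over all isometric embeddings into a common complete space. Wenger's theorem \cite{W} concerns integral currents in complete metric spaces with uniformly bounded diameter, mass and boundary mass. It says that, along a subsequence, the spaces embed isometrically in one complete space where the currents converge in the flat distance to an integral current.

\section{Potentials with Bounded Gradient}\label{sec:pot}

In this section $M$ and $N$ are as in Theorem \ref{bishop}.

\subsection{The Equation}
For an integer $m\ge2$ and $s\ge0$ put
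\[
w(s)=\sum_{i=0}^ms^{2i},\qquad a(s)=sw(s),\qquad\theta(s)=\frac{sa'(s)}{a(s)},\qquad\phi(s)=s^2+2a(s)\int_s^\infty\frac{d\tau}{w(\tau)} .
\]

\begin{lemma}\label{calc}
The functions $\theta$ and $\phi$ are increasing, $\theta(0)=1$, $\theta(1)=m+1$, and $\phi(s)/s$ is smooth on $[0,\infty)$. Moreover
\[
\phi-\frac{s\phi'}{\theta}=s^2,\qquad \phi(s)\ge s,\qquad\text{and}\qquad \phi(s)\le\frac{m+1}{m-1}s^2\ \text{ for }s\ge1 .
\]
\end{lemma}
\begin{proof}
The number $\theta(s)$ is the mean of $2i+1$ for the weights $s^{2i}$, which gives its properties. We have $\phi'=2a'\int_s^\infty d\tau/w$, which gives the identity and the monotonicity. For $1\le s\le\tau$ we have $w(\tau)\ge w(s)(\tau/s)^m$, which gives the upper bound.

The lower bound is clear for $s\ge1$. For $s<\tau<1$, the formula $w(s)=(1-s^{2m+2})/(1-s^2)$ gives $w(s)/w(\tau)\ge(1-\tau^2)/(1-s^2)$. As $1-\tau^2$ is concave,
\[
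\frac{\phi(s)}s\ge s+\frac2{1-s^2}\int_s^1(1-\tau^2)\,d\tau\ge s+(1-s)=1.\qedhere
\]
\end{proof}

Let $K\subset M$ be a compact connected smooth domain, and let $0<T=\lambda\, d(N,K)$ with $\lambda<1$. The \emph{potential} $r=r_m$ equals $0$ on $N$, equals $T$ on $K$, and solves
\begin{equation}\label{pde}
\dv\big(w(|\nabla r|)\nabla r\big)=0\quad\text{in }\Omega=M\setminus(N\cup K).
\end{equation}
It minimizes the convex energy $\int\sum_{i=0}^m|\nabla r|^{2i+2}/(2i+2)$. It is $C^{1,\alpha}$ on $\overline\Omega$ by \cite{Lie}, and hence smooth there, since the equation is nondegenerate.

A component of $\Omega$ which touches only one of $N$ and $K$ may be added to that set, as $r$ is constant on it. So we may assume that $0<r<T$ in $\Omega$ and, by the Hopf lemma, that $\nabla r\ne0$ on $\partial\Omega$. Write $\mu=|\nabla r|$ and $\nu=\nabla r/\mu$. Integrals involving $\nu$ or $1/\mu$ are taken over $\Omega\cap\{\mu>0\}$. In this section $o(1)$ refers to $m\to\infty$ with $M,N,K,T$ fixed.

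\begin{lemma}\label{basic}
We have $\int w(\mu)\mu^2\le C(\lambda)\Vol(M)$, and hence $\int_{\{\mu>1\}}\mu^2=o(1)$. Also $r\le d_N+o(1)$ on $M$ and $\mu\le1+o(1)$ on $\partial N$, uniformly.
\end{lemma}
\begin{proof}
Testing \eqref{pde} with $r-\min\{T,\lambda d_N\}$ gives $\int w\mu(\mu-\lambda)\le0$. Let $\lambda'=(1+\lambda)/2$. Where $\mu\le\lambda'$ we have $w\le(1-\lambda'^2)^{-1}$, and elsewhere $\mu-\lambda\ge(1-\lambda/\lambda')\mu$. This proves the first bound. The second follows because $w\ge m+1$ where $\mu>1$.

In particular $\int\mu^{2m+2}\le C$. So every subsequence of $r_m$ has a further subsequence converging uniformly to a $1$-Lipschitz function, and $r\le d_N+o(1)$.

Fix $\delta>0$ and a collar $\{0\le d_N\le\ell\}$, disjoint from $K$, on which $d_N$ is smooth. Let $f(s)=(1+2\delta)s-\delta s^2/2\ell$. Since $f'>1$, we have $\theta(f')\ge m+1$. For large $m$,
\[
\dv\big(w(f')\nabla f(d_N)\big)=a(f')\big(\Delta d_N+\theta(f')f''/f'\big)\le0,
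\]
and $r\le f(d_N)$ on the boundary of the collar. By comparison $\mu\le1+2\delta$ on $\partial N$.
\end{proof}

\subsection{The Level Set Inequality}

\begin{proposition}\label{level}
Uniformly over the regular values $t\in(0,T)$ of $r$,
\begin{multline}\label{key}
\int_{\{r=t\}}\mu+\frac14\int(t-r)_+\frac{|\nabla\mu|^2}{\mu}\\
\le\Area(\partial N)+t\int_{\partial N}H_++4\pi t^2-\int(t-r)_+\,\mu\,P(\nu,\nu)+o(1).
\end{multline}
\end{proposition}
\begin{proof}
Let $\Sigma_s=\{r=s\}$ be a regular level. By the maximum principle each component of $\{r<s\}$ meets $N$, and each component of $\{r>s\}$ meets $K$. So both sets are connected. A spherical component of $\Sigma_s$ separates $M$, and must therefore be all of $\Sigma_s$. Hence $\chi(\Sigma_s)\le2$.

Let $A$, $H=\dv\nu$ and $K_\Sigma$ be the second fundamental form, mean curvature and Gauss curvature of the levels. With $q=\partial_\nu\log\mu$, equation \eqref{pde} reads $H=-\theta q$. The variation formula for $H$ and the Gauss equation say
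\begin{align*}
\partial_\nu H&=\Delta_\Sigma\log\mu-|\nabla^\Sigma\log\mu|^2-|A|^2-\Ric(\nu,\nu),\\
2K_\Sigma-P(\nu,\nu)&=H^2-|A|^2-\Ric(\nu,\nu).
\end{align*}
Since $\nabla_\nu\nu=\nabla^\Sigma\log\mu$, we also have $\dv(\nabla^\Sigma\mu)=\mu\Delta_\Sigma\log\mu$. So the bounded vector field $Y=H\nabla r-\nabla^\Sigma\mu$ satisfies
\begin{equation}\label{Z}
Z:=\dv Y+\frac{|\nabla\mu|^2}{4\mu}=\mu\Big(2K_\Sigma-P(\nu,\nu)-(\theta-\tfrac14)q^2-\tfrac34|\nabla^\Sigma\log\mu|^2\Big).
\end{equation}
For fixed $m$ the function $Z$ is bounded above. This is clear where $\mu$ is bounded away from zero. Where $\mu$ is small we have $1\le\theta\le\frac32$, so $\frac12\theta^2\le\theta-\frac14$, and the bound follows from $2K_\Sigma-P(\nu,\nu)\le\frac12\theta^2q^2+C$.

Let $\eta$ be a nondecreasing cutoff function which vanishes near $0$, with $\eta(\mu)=1$ on $\partial N$. Note that
\[
\langle Y,\nabla\mu\rangle=-\theta(\partial_\nu\mu)^2-|\nabla^\Sigma\mu|^2\le0.
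\]
The divergence theorem for $(t-r)_+\eta(\mu)Y$ thus gives
\[
\int_{\{r<t\}}\eta\mu^2H+\frac14\int(t-r)_+\eta\frac{|\nabla\mu|^2}\mu\le t\int_{\partial N}\mu H+\int(t-r)_+\eta Z .
\]
Let $\eta$ increase to $1$ on $(0,\infty)$. As $Z$ is bounded above, monotone convergence and the coarea formula apply. By Sard's theorem, \eqref{Z} and Gauss-Bonnet,
\[
\int(t-r)_+Z\le\int_0^t(t-s)\Big(8\pi-\int_{\Sigma_s}P(\nu,\nu)\Big)ds=4\pi t^2-\int(t-r)_+\mu P(\nu,\nu).
\]
By Lemma \ref{calc}, the field $\phi(\mu)\nu$ is Lipschitz on $\overline\Omega$, with divergence $H(\phi-\mu\phi'/\theta)=\mu^2H$. Therefore
\[
\int_{\{r<t\}}\mu^2H=\int_{\Sigma_t}\phi(\mu)-\int_{\partial N}\phi(\mu)\ge\int_{\Sigma_t}\mu-\Area(\partial N)-o(1),
\]
where we used Lemmas \ref{calc} and \ref{basic}. Finally $\int_{\partial N}\mu H\le\int_{\partial N}H_++o(1)$.
\end{proof}

By \eqref{P} and Lemma \ref{basic}, the curvature term in \eqref{key} satisfies
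\begin{equation}\label{crude}
-\int(t-r)_+\mu P(\nu,\nu)\le t\int_M\kappa+o(1).
\end{equation}

\subsection{The Area of Distance Surfaces}

\begin{proof}[Proof of Theorem \ref{bishop}]
Call the right side of \eqref{steiner} $\mathcal A(T)$. We show that for every $T$,
\begin{equation}\label{noncut}
\Area(\partial K\setminus\Cut(N))\le\mathcal A(T).
\end{equation}
This suffices, because the cut locus has volume zero and so meets almost every level of $d_N$ in area zero.

Let $S\subset\partial K\setminus\Cut(N)$ be compact and let $s>0$ be small. Move $S$ a distance $s^2$ into $K$ along the normal geodesics. The resulting set lies in a compact connected smooth domain $K'\subset K$, and $d(N,K')>T$. Let $r$ be a uniform limit of the potentials of $(N,K',T)$, and put $f=(r-T+s)_+$. By \eqref{key}, \eqref{crude} and the coarea formula, $\int|\nabla f|^2\le s\mathcal A(T)$.

Since $r\le d_N$, the function $f$ rises from $0$ to $s$ along a segment of length $s+s^2$ of each normal geodesic through $S$. Hence $\int|\nabla f|^2\ge(1-O(s))\,s\Area(S)$. Let $s\to0$.
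\end{proof}

\section{Weak Convergence and Distances}\label{sec:weak}

In this section $M_j$ are $3$-tori of bounded volume and diameter. We say that they \emph{converge weakly} to a flat torus $X$ if there are smooth homotopy equivalences $u_j\colon M_j\to X$ and open sets $G_j\subset M_j$ with the following properties.
\begin{itemize}
\item[(W1)] On $\overline{G_j}$, the map $u_j$ preserves orientation and $|u_j^*g_X-g_j|_{g_j}\to0$ uniformly.
\item[(W2)] $\partial G_j$ lies in a finite union of smooth surfaces, and $\Area(\partial G_j)\to0$.
\item[(W3)] $\Vol(G_j)\to\Vol(X)$.
\end{itemize}

\subsection{The Limit of the Distance Functions}
The number of preimages of a point under $u_j|_{G_j}$ is an integer valued function on $X$. Its total variation tends to $0$ and its mean tends to $1$, so it tends to $1$ in $L^1$. Let $G_j^\circ\subset G_j$ be the set lying over points with exactly one preimage in $G_j$. Then $G_j\setminus G_j^\circ$ and $X\setminus u_j(G_j^\circ)$ have volume tending to zero.

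We use $u_j|_{G_j^\circ}$ to transplant functions and tensors to $X$, extending them by zero. Convergence of such objects will mean convergence of their transplants.

\begin{lemma}\label{compact}
Let $f_j$ be Lipschitz functions on $M_j$ with $\sup|f_j|+\|\nabla f_j\|_2\le C$. Along a subsequence $f_j\to f\in W^{1,2}(X)$ in $L^2$, and $\nabla f_j\rightharpoonup\nabla f$ weakly in $L^2$.
\end{lemma}
\begin{proof}
Let $\hat f_j(y)$ be the sum of $f_j$ over $G_j\cap u_j^{-1}(y)$. It differs from the transplant by $o(1)$ in $L^1$. For a $2$-form $\beta$ on $X$, Stokes' theorem on $G_j$ gives
\[
\int_X\hat f_j\,d\beta=-\int_{G_j}df_j\wedge u_j^*\beta+o(1)\sup|\beta| .
\]
So $\hat f_j$ is bounded in $BV$ and subconverges in $L^1$. The same identity identifies the weak limit of the gradients.
\end{proof}

The next argument is in the spirit of \cite{DS}. Call $x_j\in G_j$ a \emph{regular sequence} for $x\in X$ if $u_j(x_j)\to x$ and the set of $z$ in the unit ball of $\R^3$ for which the segment $u_j(x_j)+[0,1]z$ meets $u_j(\partial G_j)$ has measure tending to zero. For fixed $z$, the starting points of such segments have volume at most $C\Area(\partial G_j)$. By Fubini's theorem every $x$ has a regular sequence.

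\begin{lemma}\label{dinf}
Along a subsequence there is a pseudo-distance $d_\infty\le d_X$ on $X$ such that $d_j(x_j,y_j)\to d_\infty(x,y)$ and $d_j(x_j,\cdot)\to d_\infty(x,\cdot)$ for all regular sequences $x_j,y_j$ for $x,y$.
\end{lemma}
\begin{proof}
Suppose that $f_j$ are uniformly bounded $1$-Lipschitz functions with $f_j\to f$. By Lemma \ref{compact}, $f$ is $1$-Lipschitz. A segment from $u_j(x_j)$ which avoids $u_j(\partial G_j)$ lifts to a path in $G_j$ from $x_j$, of almost the same length. So any limit value $c$ of $f_j(x_j)$ satisfies $|f(x+z)-c|\le|z|$ for $|z|\le1$. Thus $f_j(x_j)\to f(x)$.

Choose a subsequence so that $d_j(x_j,\cdot)\to f_x$ for regular sequences at a countable dense set of points $x$. Then $f_x(x)=0$, and $d_j(x_j,y_j)\to f_x(y)\le d_X(x,y)$ for every regular sequence $y_j$. The triangle inequality extends the conclusion to all $x$.
\end{proof}

\subsection{The Capacity of a Neighborhood of a Curve}\label{sub:cap}
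Suppose that $\Lambda_1=\limsup\int\kappa_j$ is finite. Let $\gamma_j\subset M_j$ be smooth embedded arcs of length at most $L+o(1)$. Let $K_j$ be compact connected smooth domains with $d_j(\gamma_j,K_j)\ge3T>0$.

Take for $N_j$ a thin tube around $\gamma_j$ with rounded ends, so that
\[
\Area(\partial N_j)\to0,\qquad \int_{\partial N_j}H_+\le2\pi L+o(1),\qquad d_j(N_j,K_j)\ge2T.
\]
Let $r_j$ be the potential of $(N_j,K_j,T)$. Choose $m=m_j\ge j$ so large that the errors in Lemma \ref{basic}, \eqref{key} and \eqref{crude} are at most $1/j$, and that
\begin{equation}\label{big}
\int_{\{\mu_j>1\}}(1+|P_j|)\mu_j^2\le\frac1j .
\end{equation}
Put $F_j(t)=\int_{\{r_j=t\}}\mu_j$. Proposition \ref{level} gives, for almost every $t\in(0,T)$,
\begin{gather}
F_j(t)\le C,\qquad\int(T-r_j)\frac{|\nabla\mu_j|^2}{\mu_j}\le C,\label{bounds}\\
\limsup_{j\to\infty} F_j(t)\le4\pi t^2+(2\pi L+\Lambda_1)t.\label{flux}
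\end{gather}
By Lemma \ref{compact} we may assume that $r_j\to r$.

\begin{lemma}\label{cap}
Suppose that $\limsup F_j\le\mathcal A$ almost everywhere, where $\mathcal A$ is continuous and positive on $(0,T]$. For $0<t<T$ there is $\psi\in W^{1,2}(X)$ with $0\le\psi\le1$ and
\[
\int_X|\nabla\psi|^2\le\Big(\int_t^T\frac{ds}{\mathcal A(s)}\Big)^{-1}.
\]
It vanishes on $\{r=T\}$. It equals $1$ on $B(x,t)$ whenever $x$ has a regular sequence with $d_j(x_j,\gamma_j)\to0$.
\end{lemma}
\begin{proof}
Let $h=1$ on $[0,t]$ and $h(T)=0$, with $h'$ proportional to $1/\mathcal A$ on $(t,T)$. Put $\psi=h(r)$. Since $\int|\nabla h(r_j)|^2=\int_t^Th'^2F_j$, the energy bound follows from \eqref{bounds}, Fatou's lemma and Lemma \ref{compact}. For $x$ as stated we have $r_j\le d_j(x_j,\cdot)+o(1)$, so $r\le d_X(x,\cdot)$.
\end{proof}

\subsection{SWIF Convergence}
Write $[E]$ for the current of integration over $E$.

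\begin{lemma}\label{swif}
Suppose that $d_\infty=d_X$, and that $[M_j\setminus G_j]$ has flat norm tending to zero in complete spaces containing $M_j$ isometrically. Then $M_j\to X$ in the SWIF sense.
\end{lemma}
\begin{proof}
Fix $\eps>0$, a finite $\eps$-net $\{x^i\}$ in $X$, and regular sequences $x^i_j$. The function
\[
e_j=\max_i|d_j(x^i_j,\cdot)-d_X(x^i,u_j(\cdot))|
\]
tends to zero in $L^1(G_j)$, and $|\nabla e_j|\le3$ on $G_j$. By the coarea formula there is $\tau_j\in(\eps,2\eps)$ such that $G_j'=G_j\cap\{e_j<\tau_j\}$ has $\Per(G_j')\to0$ and $\Vol(G_j\setminus G_j')\to0$. By the triangle inequality, $u_j$ changes distances between points of $G_j'$ by at most $6\eps$.

So $M_j$ and $X$ embed isometrically in $\ell^\infty$ with each $x\in G_j'$ within $6\eps$ of $u_j(x)$. The straight line homotopy and (W1) show that $[G_j']$ and $u_{j\#}[G_j']$ are at flat distance at most $C\eps$. The mass of $u_{j\#}[G_j']-[X]$ tends to zero. Finally $[M_j\setminus G_j]$ has flat norm $o(1)$ in $\ell^\infty$ too, because $1$-Lipschitz maps into $\ell^\infty$ extend to any larger space.
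\end{proof}

\section{Tori with an Isoperimetric Bound}\label{sec:iso}

In this section $M_j$ satisfies \eqref{hypI} with $p\ge1$.

\subsection{Weak Convergence}

\begin{proposition}\label{weakI}
A subsequence converges weakly to a flat torus $X$, with $u_j$ harmonic and
\begin{equation}\label{extra}
\Vol(M_j\setminus G_j)+\int_{G_j}\big(|\nabla^2u_j|^2+|R_j|\big)+\int_{\partial G_j}|\nabla^2u_j|\to0 .
\end{equation}
\end{proposition}
\begin{proof}
Choose harmonic $1$-forms $\alpha^1,\alpha^2,\alpha^3$ whose Gram matrix $Q=(\langle\alpha^a,\alpha^b\rangle)$ has mean $\mathrm{Id}$. They integrate to a harmonic homotopy equivalence $u\colon M_j\to\R^3/\Gamma_j$, where $\Gamma_j$ is the period lattice. Orient $M_j$ so that $u$ has degree one. By \eqref{stern}, $\int|\nabla^2u|^2/|du|\to0$.

The quantities $S=|du|^{-3/2}Q$ and $J=|du|^{-5/2}\det du$ have gradients at most $C|\nabla^2u|/|du|^{1/2}$. By the Sobolev inequality they differ from bounded constants by $o(1)$ in $L^6$. Now $Q=(\tr S)^3S$, $\det du=(\tr S)^5J$ and $(\det du)^2=\det Q$. It follows that
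\[
\int|Q-\mathrm{Id}|+\int|\det du-1|\to0.
\]
In particular $\Gamma_j$ has covolume $\Vol(M_j)+o(1)$.

Let $\xi\ne0$ lie in the dual lattice and put $f=e^{2\pi i\xi\cdot u}$. The function $fQ(\xi,\xi)$ is a constant multiple of $\dv(f\nabla(\xi\cdot u))$, so its integral vanishes. Hence $\int f\to0$ uniformly in $\xi$, and the Poincar\'e inequality for $f$ gives $|\xi|\ge c$. By Mahler's compactness theorem \cite{Cas}, $\Gamma_j$ subconverges to a lattice $\Gamma$. Composing $u$ with linear maps which tend to the identity gives $u_j\colon M_j\to X=\R^3/\Gamma$.

The function $h=|Q-\mathrm{Id}|^2+(\det du-1)^2$ tends to zero in measure. On $\{h\le1\}$ we have $|\nabla h|\le C|\nabla^2u|$, and $\int_{\{h\le1\}}|\nabla^2u|^2\to0$. By the coarea formula there are regular values $\delta_j$, tending slowly to zero, with $\Vol\{h\ge\delta_j\}\to0$ and $\int_{\{h=\delta_j\}}(1+|\nabla^2u|)\to0$. Take $G_j=\{h<\delta_j\}$. The bound on $\int_{G_j}|R_j|$ comes from \eqref{stern}.
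\end{proof}

Let $d_\infty$ be as in Lemma \ref{dinf}.

\begin{lemma}\label{GH}
The $M_j$ converge in the GH sense to the metric space of $(X,d_\infty)$. In particular this is a length space.
\end{lemma}
\begin{proof}
Take regular sequences $x_j^i$ for a finite $\eps$-net of $X$. By Lemma \ref{dinf} and \eqref{extra}, the balls $B(x^i_j,2\eps)$ cover $M_j$ up to volume $o(1)$. Balls of radius $\eps$ have volume at least $c\eps^3$, so the points $x^i_j$ are eventually $3\eps$-dense. Their mutual distances converge to those of $d_\infty$.
\end{proof}

\subsection{Points Far from a Curve}
So far $d_\infty$ might vanish identically. Theorem \ref{bishop} rules this out, and supplies the sets $K_j$.

\begin{lemma}\label{far}
For each $L_0$ there is $T_0>0$ such that every smooth embedded arc $\gamma\subset M_j$ of length at most $L_0$ is at distance at least $5T_0$ from some point of $M_j$.
\end{lemma}
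\begin{proof}
Suppose not, and let $N$ be a very thin tube around $\gamma$. By \eqref{noncut}, every component $K$ of every set $\{d_N>T\}$ has $\Area(\partial K\setminus\Cut(N))\le\eps$, where $\eps\to0$ with $T_0$, uniformly in $j$. Write $V=\Vol(M_j)$. Let $T_*>0$ be the supremum of those $T$ for which some component $K_T$ has volume greater than $V/2$.

Choose $T<T_*<T'$ very close to $T_*$, such that both levels meet the cut locus in area zero. By the isoperimetric bound, $\Vol(K_T)\ge3V/4$ if $\eps$ is small. The level $\{d_N=T_*\}$ has volume zero, so the components of $\{d_N>T'\}$ inside $K_T$ have total volume at least $V/2$. Each has volume at most $V/2$, so the sum of their boundary areas is at least $I_0(V/2)^{2/3}$.

Off the cut locus these boundaries are disjoint, and following normal geodesics backwards maps them injectively into $\partial K_T\setminus\Cut(N)$. On the fixed manifold $M_j$ the mean curvature of the levels is bounded above. So the area element grows by a factor at most $2$ from $T$ to $T'$. Thus $I_0(V/2)^{2/3}\le2\eps$, which is false for small $T_0$.
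\end{proof}

For the rest of this section we apply Subsection \ref{sub:cap} with $T\le T_0$. We take for $K_j$ a connected smooth domain lying between the balls of radii $T_0$ and $2T_0$ about the point given by Lemma \ref{far}. Since $\Vol(K_j)\ge c$, \eqref{extra} gives $\Vol\{r=T\}\ge c$. So the function of Lemma \ref{cap} satisfies
\begin{equation}\label{sob}
\|\psi\|_6\le C\|\nabla\psi\|_2 .
\end{equation}

\subsection{Removing the Curvature Term}
An $L^p$ bound does not make $\Lambda_1$ vanish. The curvature term in \eqref{key} disappears instead through cancellation.

\begin{proposition}\label{cancel}
If $p>1$, then $\limsup F_j(t)\le4\pi t^2+2\pi Lt$ for almost every $t\in(0,T)$.
\end{proposition}
\begin{proof}
\emph{Step 1: the curvature converges weakly.} By \eqref{P}, \eqref{extra} and the $L^p$ bound, the transplants of $P_j$ are uniformly integrable. For the components of $u_j$, Bochner's formula gives
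\[
\Ric(\nabla u^a,\nabla u^b)=\tfrac12\Delta\langle\nabla u^a,\nabla u^b\rangle-\langle\nabla^2u^a,\nabla^2u^b\rangle.
\]
Multiply by $f\circ u_j$ with $f\in C^\infty(X)$, and integrate by parts once over $G_j$. Every resulting term tends to zero by \eqref{extra}. Since also $R_j\to0$ in $L^1(G_j)$, we find that $P_j\rightharpoonup0$ weakly in $L^1(X)$.

\emph{Step 2: $\nabla r_j\to\nabla r$ in measure on $\{r<T\}$.} This is a variant of a familiar argument for monotone operators \cite{BM}. Fix a small $\delta>0$. Let $\eta$ be a cutoff function equal to $1$ on $[0,1-2\delta]$ and to $0$ on $[1-\delta,\infty)$, and put
\[
\zeta_j=r_j(T-r_j)\,\eta(\mu_j).
\]
By \eqref{bounds}, $\zeta_j$ is bounded in $L^\infty$ and in $W^{1,2}$. By \eqref{pde},
\[
\dv(\zeta_j\nabla r_j)=\langle\nabla\zeta_j,\nabla r_j\rangle-\zeta_j\frac{w'(\mu_j)}{w(\mu_j)}\langle\nabla\mu_j,\nabla r_j\rangle .
\]
This is bounded in $L^2$, because $w'/w$ is bounded on $[0,1-\delta]$ uniformly in $m$. For $f\in C^\infty(X)$, integration by parts and (W2) give
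\[
\limsup_{j\to\infty}\Big|\int_{G_j}\zeta_j\langle\nabla r_j,\nabla(r_j-f\circ u_j)\rangle\Big|\le C\|r-f\|_2 .
\]
Letting $f\to r$ in $W^{1,2}$, we obtain $\int_X\zeta_j\langle\nabla r_j,\nabla r_j-\nabla r\rangle\to0$. By Lemma \ref{compact} the fields $\zeta_j\nabla r$ are precompact in $L^2$, so also $\int_X\zeta_j\langle\nabla r,\nabla r_j-\nabla r\rangle\to0$. Subtracting,
\[
\int_X\zeta_j|\nabla r_j-\nabla r|^2\to0 .
\]
Since $w(s)\to(1-s^2)^{-1}$ for $s<1$, Lemma \ref{basic} gives $\limsup\Vol\{\mu_j>1-2\delta\}\le C\delta$. As $\delta$ is arbitrary, the claim holds on $\{0<r<T\}$. It holds on $\{r=0\}$ too, because $\nabla r=0$ there and $\int_{\{r_j<s\}}\mu_j^2=\int_0^sF_j\le Cs$ for every $s$.

\emph{Step 3.} Split $\int(t-r_j)_+\mu_jP_j(\nu,\nu)$ into three parts. The part over $\{\mu_j>1\}$ tends to zero by \eqref{big}. The part over $\{\mu_j\le1\}\setminus G_j^\circ$ is at least $-T\int_{M_j\setminus G_j^\circ}\kappa_j$, which tends to zero by H\"older's inequality and \eqref{extra}.

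In the remaining part, $P_j$ is paired with the tensors $(t-r_j)_+\mu_j^{-1}\nabla r_j\otimes\nabla r_j$, restricted to $G_j^\circ\cap\{0<\mu_j\le1\}$. These are uniformly bounded, and they converge in measure by Step 2. By Step 1 the integral tends to zero. Now apply \eqref{key}.
\end{proof}

\subsection{Proof of the Main Result}

\begin{proof}[Proof of Theorem \ref{main}]
Let $L>0$ be small, let $d_\infty(x,y)\le L$, and put $D=d_X(x,y)$. We claim that
\begin{equation}\label{infl}
D\le(1+o(1))L\quad\text{as }L\to0,\text{ uniformly in }x,y .
\end{equation}
We may assume $x\ne y$. Let $\gamma_j$ be minimizing geodesics between regular sequences for $x$ and $y$. Take $T=T_0$ from Lemma \ref{far} with $L_0=1$, and put $t=L^{3/4}$. By Proposition \ref{cancel} we can use $\mathcal A(s)=4\pi(s+L/4)^2$ in Lemma \ref{cap}. This gives $\psi$, equal to $1$ on $B(x,t)\cup B(y,t)$, with
\[
\int|\nabla\psi|^2\le4\pi(t+L/4)(1+Ct).
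\]
By \eqref{sob}, $\Vol\{\psi>s\}\le Ct^3/s^6$. This is less than $v_X$ for $s=C_1t^{1/2}$ and a suitable constant $C_1$. Lemma \ref{balls}, applied to $(\psi-s)_+/(1-s)$, yields
\[
\varrho(t,D)\le t+L/4+Ct^{3/2}=t+(1+o(1))L/4 .
\]
Compare this with \eqref{rho}. First, $D<2t$. Then $\varrho^3\ge t^3+Dt^2/2$ gives $D\le CL$. So $\varrho=t+(1+o(1))D/4$, and \eqref{infl} follows.

By Lemma \ref{GH}, any two points are joined by a chain with arbitrarily short $d_\infty$-steps, whose lengths add up to the $d_\infty$-distance of the points. Applying \eqref{infl} to each step gives $d_X\le d_\infty$. Thus $d_\infty=d_X$. Now Lemma \ref{GH} gives GH convergence, Lemma \ref{swif} and \eqref{extra} give SWIF convergence, and the volumes converge by (W3) and \eqref{extra}.
\end{proof}

\subsection{The Exponent $p=1$}

\begin{proof}[Proof of Theorem \ref{sharp}]
The GH convergence is Lemma \ref{GH}. To prove \eqref{price}, take $T\le T_0$, where $T_0$ belongs to $L_0=L_X(\sigma)+1$, and let $t<T$. Choose points along $\sigma$ with spacing at most $t/2$. Join regular sequences for consecutive points by minimizing geodesics, and perturb the result to an embedded arc $\gamma_j$. Its length is at most $L_\infty(\sigma)+o(1)$.

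By \eqref{flux} and Lemma \ref{cap} there is $\psi$, equal to $1$ on the tube of radius $t/2$ about $\sigma$, with
\[
\int|\nabla\psi|^2\le\frac{2\pi L_\infty(\sigma)+\Lambda_1+4\pi T}{\log(T/t)} .
\]
As $t\to0$, \eqref{sob} shows that $\psi\to0$ in $W^{1,2}$. So its trace on the boundary of a fixed embedded tube of radius $\ell$ about $\sigma$ tends to zero in $L^2$. Integrating along the radii of this tube gives
\[
\int|\nabla\psi|^2\ge\frac{2\pi L_X(\sigma)-o(1)}{\log(2\ell/t)}.
\]
Let $t\to0$ and then $T\to0$ to obtain \eqref{price}. Of Proposition \ref{weakI}, this argument used only weak convergence and $\Vol(M_j\setminus G_j)\to0$.

For the examples we use the ansatz of \cite{KX} with a different profile. On $X=(\R/2\pi\Z)^3$ take cylindrical coordinates $(\rho,\vartheta,z)$ about a vertical circle $\sigma$. Put $s=\log\rho$ and
\[
g_j=e^{2\beta-2\alpha}(d\rho^2+\rho^2d\vartheta^2)+e^{2\alpha}dz^2 .
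\]
Here $\alpha=U(s/j)$, where $U$ is smooth and nondecreasing, equal to $\log b$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. For $s\le0$, let $\beta$ solve $\beta_{ss}=-\alpha_s^2$, with $\beta_s=0$ near the axis and $\beta=0$ at $s=0$. Then $\beta=-c_js$ on $[-j,0]$, where $c_j=O(1/j)$. Continue it by this formula and cut it off to zero in $1\le\rho\le2$.

Both $\alpha$ and $\beta$ are uniformly bounded, and they are constant near the axis. So the $g_j$ are smooth and uniformly bi-Lipschitz to $g_X$. This gives the volume, diameter, isoperimetric and stable systole bounds. Away from $\sigma$ they converge smoothly to $g_X$.

The tori $\{\rho=\mathrm{const}\le1\}$ have area proportional to $\rho e^\beta$, so they are strictly mean convex for large $j$. By the maximum principle every closed minimal surface meets $\{\rho\ge1\}$. The monotonicity formula then bounds $\MinA$ below.

The curvature is $O(1/j)$ in $1\le\rho\le2$, and elsewhere it vanishes unless $-2j\le s\le-j$. In that range write $g_j=d\tau^2+f^2d\vartheta^2+e^{2\alpha}dz^2$, with $f=\rho e^{\beta-\alpha}$ and $d\tau=f\,ds$. The sectional curvatures of the coordinate planes are given by
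\begin{gather*}
f^2K_{\tau\vartheta}=\alpha_{ss}-\beta_{ss},\qquad f^2K_{\vartheta z}=-\alpha_s(1+\beta_s-\alpha_s),\\
f^2K_{\tau z}=\alpha_s(1+\beta_s-\alpha_s)-\alpha_{ss}-\alpha_s^2 .
\end{gather*}
Their sum is zero. So $R=0$ there, and they are the eigenvalues of $P$. Hence $f^2\kappa=\alpha_s+O(j^{-2})$. The volume form is $f^2e^\alpha\,ds\,d\vartheta\,dz$, so
\[
\int\kappa_j=2\pi L_X(\sigma)\int e^\alpha\alpha_s\,ds+o(1)\to2\pi(1-b)L_X(\sigma).
\]
In the same way $\int|\Ric|$ is bounded. After reindexing, $R_j\ge-1/j$.

By the bi-Lipschitz bound, every subsequence has a further subsequence whose distances converge uniformly to some $d_\infty$. Then $(X,d_\infty)$ is its GH and SWIF limit \cite[Appendix]{HLS}. Clearly $L_\infty(\sigma)\le bL_X(\sigma)$. The identity maps and $G_j=\{\rho>1/j\}$ give weak convergence, so \eqref{price} forces equality.

Finally, suppose that $\iota$ is an isometry from $(X,d_\infty)$ to a flat torus. On the connected set $X\setminus\sigma$ it is a local isometry of flat metrics, so its differential is constant. By continuity it is a local isometry for $d_X$ on all of $X$. This contradicts $L_\infty(\sigma)<L_X(\sigma)$.
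\end{proof}

\section{Tori with a MinA Bound}\label{sec:minA}

In this section $M_j$ satisfies the hypotheses of Theorem \ref{minA}. We no longer know that $M_j\setminus G_j$ has small volume. The following lemma takes the place of that fact.

\subsection{The MinA Condition}

\begin{lemma}\label{integer}
Let $0<a<\MinA(M)$, and let $\xi$ be a bounded measurable $3$-form on $M$ with values in $\R^k$. Suppose that whenever $\Per(E)\le a$, the vector $\int_E\xi$ lies within $\frac14$ of some $n(E)\in\Z^k$ in each coordinate. Then $n(E)\in\{0,n(M)\}$ for all such $E$.
\end{lemma}
\begin{proof}
Suppose that some other value occurs. The sets of perimeter at most $a$ which give this value form a compact class in $L^1$, so one of them has least perimeter. It is neither empty nor all of $M$. Any set which is close to it in $L^1$ and has smaller perimeter would lie in the same class. So it minimizes perimeter locally, and its boundary is a smooth closed minimal surface of area at most $a$. This is a contradiction.
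\end{proof}

\subsection{Weak Convergence}
The comass norm on $H^1$ is dual to the stable norm. By Mahler's transference theorem \cite{Cas}, $H^1(M_j;\Z)$ has a basis of comass at most $C/s_0$. So there are uniformly Lipschitz smooth homotopy equivalences $v_j\colon M_j\to\R^3/\Z^3$ of degree one.

Let $\omega$ be the volume form of $\R^3/\Z^3$. The multiplicity of $v_{j\#}[E]$ is integer valued, with total variation at most $C\Per(E)$. By the Poincar\'e inequality there is an integer $\deg(E)$ with
\begin{equation}\label{deg}
\Big|\int_Ev_j^*\omega-\deg(E)\Big|\le C\Per(E).
\end{equation}

\begin{proposition}\label{weakA}
A subsequence converges weakly to a flat torus $X$, with $\deg(G_j)=1$.
\end{proposition}
\begin{proof}
Let $u=u_j$ be a harmonic map homotopic to $v_j$. Its energy is bounded, so $\eps_j=\frac1j+\int|\nabla^2u|$ tends to zero by \eqref{stern}. The six functions $|du^a|$ and $|du^a+du^b|$, $a<b$, determine the Gram matrix $Q$ of $du$. Their gradients are at most $2|\nabla^2u|$.

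Cut $M_j$ along regular levels of each of these functions, spaced $\sqrt{\eps_j}$ apart. By the coarea formula, the levels can be chosen with total area at most $C\sqrt{\eps_j}$. Summing \eqref{deg} over the resulting cells shows that some cell $E_j$ has $\deg(E_j)\ne0$. Then $\Vol(E_j)\ge c$. So $du$ is bounded on $\overline{E_j}$, and along a subsequence $Q$ tends uniformly there to a constant matrix $Q_\infty$.

We claim that
\begin{equation}\label{uv}
\int_{E_j}u^*\omega=\deg(E_j)+o(1).
\end{equation}
Lift $u-v_j$ to $\R^3$, and push $[E_j]$ forward by $(v_j,u-v_j)$ into $(\R^3/\Z^3)\times\R^3$. The boundary has mass $o(1)$. By the isoperimetric inequality for small cycles, adding a current of mass $o(1)$ produces a cycle. The pullbacks of $\omega$ by $(x,z)\mapsto x$ and by $(x,z)\mapsto x+z$ are bounded and cohomologous. They have the same integral over this cycle, which proves \eqref{uv}.

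It follows that $\det Q_\infty>0$. Let $X$ be $\R^3/\Z^3$ with the metric $Q_\infty^{-1}$. The Jacobian of $u$ does not vanish on $\overline{E_j}$, so its sign splits $E_j$ into two parts with boundaries in $\partial E_j$. Let $G_j$ be a part of nonzero degree. By Lemma \ref{integer}, $\deg(G_j)=1$. Since \eqref{uv} also holds for $G_j$, the Jacobian is positive there and (W3) holds.
\end{proof}

\subsection{Convergence of Distances}
The space $(X,d_\infty)$ is not yet known to be a length space, so we use large balls in a finite cover.

\begin{proposition}\label{distA}
We have $d_\infty=d_X$.
\end{proposition}
\begin{proof}
Let $x\ne y$, $D=d_X(x,y)$ and $L=d_\infty(x,y)$. Fix $T>t>D$. Join regular sequences for $x$ and $y$ by minimizing geodesics, and lift these to arcs $\gamma_j$ in the universal cover, which is diffeomorphic to $\R^3$. Let $U$ be a compact connected smooth domain lying between the $3T$- and $(3T+1)$-neighborhoods of $\gamma_j$. Let $\hat U$ be $U$ together with the bounded components of its complement.

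Choose an integer $k$ with $ks_0>L+6T+3$. Nonzero elements of $k\pi_1(M_j)$ move every point by at least $ks_0$, so the translates of $U$ by this group are disjoint. So are those of $\hat U$. Otherwise two of them would be nested, which is impossible for a compact set and a deck transformation of infinite order. Hence $\Vol(\hat U)\le k^3V_0$.

Let $l$ be a large multiple of $k$, and pass to the covers with fundamental group $l\pi_1(M_j)$. They converge weakly to the torus $lX$, regular sequences lift to regular sequences, and still $\Lambda_1=0$. Let $K_j$ be the closure of the complement of $\hat U$ in this cover. It is connected, because $\partial\hat U$ is connected.

By \eqref{flux}, Lemma \ref{cap} applies with $\mathcal A(s)=4\pi(s+L/4)^2$. The resulting function vanishes outside a set of volume $k^3V_0$. It equals $1$ on two balls of radius $t$ about lifts of $x$ and $y$. For large $l$, Lemma \ref{balls} gives
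\[
\varrho(t,D)\le\Big(\int_t^T\frac{ds}{(s+L/4)^2}\Big)^{-1}.
\]
Let $T\to\infty$ to get $\varrho(t,D)\le t+L/4$. Since $\varrho(t,D)-t\to D/4$ as $t\to\infty$, we conclude that $D\le L$.
\end{proof}

\subsection{SWIF Convergence to a Flat Torus}

\begin{proof}[Proof of Theorem \ref{minA}]
Let $B_j=M_j\setminus G_j$. By Wenger's theorem we may embed the $M_j$ in one complete space, in which $[B_j]$ converges to an integral current $S$. By (W2), $S$ is a cycle. By Proposition \ref{distA} and Lemma \ref{swif}, it is enough to show that $S=0$.

Suppose that $S(f_0\,df_1\wedge df_2\wedge df_3)\ne0$ for some bounded Lipschitz functions $f_i$, and put $f=(f_0,\dots,f_3)$. Then $f_\#S$ is a nonzero integral cycle in $\R^4$. So it is the boundary of a nonzero integer valued $BV$ function $\Theta$ of compact support. Let $\mathfrak m$ be a weak limit of the images under $f$ of the volume measures of $B_j$. Choose a Lebesgue point $y$ of $\Theta$ with $\Theta(y)\ne0$ and $\mathfrak m(\overline B(y,\rho))=O(\rho^4)$.

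Let $\beta$ be the solid angle form of $\R^4\setminus\{0\}$, cut off near $0$ and normalized. Thus $\beta$ is a bounded $3$-form, and $d\beta$ is supported in the unit ball and has integral one. For a small fixed $\rho$ put $f^\rho=(f-y)/\rho$ and $\xi_j=1_{B_j}(f^\rho)^*\beta$. Then
\[
\int_{M_j}\xi_j\to\int_{\R^4}\Theta(y+\rho z)\,d\beta(z),
\]
and this is close to the nonzero integer $\Theta(y)$.

Now let $\Per(E)\le a$, where $a$ is small in terms of $\rho$, and let $j$ be large. The current $f^\rho_\#[E\cap B_j]$ has mass at most $C\rho$ in the unit ball, and its boundary has small mass. After adding a current of mass at most $\rho$, it bounds an integer valued function $\Theta_E$. The variation of $\Theta_E$ in the unit ball is at most $C\rho$. By the Poincar\'e inequality, $\int_E\xi_j=\int\Theta_E\,d\beta+O(\rho)$ lies within $\frac14$ of an integer.

So Lemma \ref{integer} applies to the pair $(v_j^*\omega,\xi_j)$. But $n(G_j)=(1,0)$, while $n(M_j)=(1,\Theta(y))$. This contradiction shows that $S=0$.
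\end{proof}

\end{document}
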